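\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal O}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cat}{\mathsf}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sdn}{{\Downarrow}}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\Grz}{\mathsf{Grz}}

\begin{document}

\title{Products of Kripke frames can require inaccessible cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of well-founded posets omitting a given finite tree, with open maps as morphisms, has binary products iff there is a proper class of $n$-inaccessible cardinals, where $n$ is read off from the tree. Thus, the Esakia problem for the Kripke frames of a decidable modal logic can be equivalent to Grothendieck's axiom of universes. We also solve the corresponding problems for arbitrary posets and for topological spaces, where the answers are given in ZFC.
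\end{abstract}

\maketitle

\section{Introduction}

The natural morphisms in the semantics of modal and intuitionistic logic are the continuous open maps, which we call simply \emph{open maps}. Esakia asked whether topological spaces have products with respect to these morphisms. Bezhanishvili and Kornell \cite{BK24} showed that they do not. The heart of their proof is that the Sierpi\'nski space $\SS$, viewed as a two-element chain, has no square in the category $\cat{WellOpen}$ of well-founded posets and open maps. This strengthens De Jongh's theorem \cite{deJ80} on the nonexistence of free complete Heyting algebras. Further negative results are obtained in \cite{ABC25}. On the positive side, products exist for coalgebras of bounded functors \cite{GS01} and for locally finite Kripke frames \cite{DBG23}. In both cases, a bound on the size of the substructure generated by a point is part of the hypothesis.

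This leaves open for which logics the models have products. We answer the question for the classes of posets that are defined by forbidding finite trees, and we find that the answer is given by large cardinals. For a finite tree $T$, let $\cat{WellOpen}_T$ be the full subcategory of $\cat{WellOpen}$ whose objects contain no copy of $T$. Delete the leaves of $T$, and let $n$ be the largest number of branching points on a branch of what remains. Our main result, Theorem~\ref{thm: main}, is that \emph{$\cat{WellOpen}_T$ has binary products iff it has all small limits iff there is a proper class of $n$-inaccessible cardinals}. Here, the last condition is vacuous for $n=0$, the $1$-inaccessible cardinals are the strongly inaccessible ones, the $2$-inaccessible cardinals are the inaccessible limits of these, and so on.

For example, the well-founded posets whose principal downsets are interval orders have binary products iff every set belongs to a Grothendieck universe. Large cardinals enter even into products of finite posets. For a certain six-element tree $T$, the product $\SS\times\SS$ exists in $\cat{WellOpen}_T$ iff there is an inaccessible cardinal, and then its cardinality is exactly the least inaccessible cardinal. A different categorical characterization of the same axiom of universes, in terms of classifiers that are closed under dependent products, is given by Lo Monaco \cite{LM19}.

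The proof has two halves. First, we construct large posets in the spirit of the hereditary antichains of \cite{BK24}, but we arrange the steps of the construction in series rather than in parallel. One new level of branching is then needed only to pass each new degree of inaccessibility. Second, we show that this branching is unavoidable in every model that has no proper quotient. Without well-foundedness, large cardinals disappear. We list the few trees $T$ for which arbitrary posets omitting $T$ have products, and we show that the $T_0$-spaces of an intermediate logic have products only when the logic is classical.

We finish with applications to complete Heyting algebras and to modal logic. Each $\cat{WellOpen}_T$ is the category of all Kripke frames of a finitely axiomatizable and decidable extension of the Grzegorczyk logic $\Grz$. The statement that $\Grz$ is the only subframe logic above $\Grz$ whose frames lack products is equivalent to the existence of a proper class of $n$-inaccessible cardinals for every $n$. For an individual subframe logic that is not axiomatized by trees, we obtain an upper bound on the cardinals required, but not their exact degree.

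\section{Extensional posets}\label{sec: extensional}

We work in ZFC. For an element $x$ of a poset, we write $\dn x$ and $\up x$ for its principal downset and upset, and we put $\sdn x=\dn x\setminus\{x\}$. A poset \emph{contains} a poset $F$ if some subset, with the induced order, is isomorphic to $F$. Otherwise, it \emph{omits} $F$. We write $F+G$ for the disjoint union, $F^\top$ for $F$ with a new greatest element, and $\one,\two,\three$ for the chains with one, two, and three elements.

\begin{definition}
A \emph{forest} is a nonempty finite poset in which each $\up x$ is a chain. A \emph{tree} is a forest with a greatest element, called its \emph{root}. A \emph{fork} of a tree is an element that covers at least two nonminimal elements. The \emph{rank} of a tree is the largest number of forks in a chain. The rank of a forest $F$ is the rank of $F^\top$.
\end{definition}

The two definitions of rank agree for trees. We define forests $G_n$ by
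\[
G_1=\two+\two,\qquad G_{n+1}=G_n^\top+\two .
\]
The forest $G_n$ has rank $n$.

\begin{lemma}\label{lem: Gn}
Each tree of rank at least $n\geq 1$ contains $G_n$.
\end{lemma}

\begin{proof}
Let $p_1<\dots<p_n$ be forks. Then $\sdn p_1$ contains $G_1$. The fork $p_{i+1}$ covers a nonminimal element that is not in $\up p_i$, so $\sdn p_{i+1}$ contains $\dn p_i+\two$. By induction, $\sdn p_i$ contains $G_i$.
\end{proof}

\begin{definition}
Every infinite cardinal is \emph{$0$-inaccessible}. A cardinal is \emph{$(n+1)$-inaccessible} if it is strongly inaccessible and is a limit of $n$-inaccessible cardinals. We write $\mathrm I_n$ for the statement that there is a proper class of $n$-inaccessible cardinals.
\end{definition}

This indexing is shifted by one from the one that is customary in set theory. Thus, $\mathrm I_0$ is true, and $\mathrm I_1$ is Grothendieck's axiom of universes.

\begin{definition}
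A well-founded poset is \emph{extensional} if, for all nonminimal elements $x$ and $y$, the set $\sdn x$ has no greatest element, and $\sdn x=\sdn y$ implies $x=y$. A \emph{peak} is an element that is maximal and not minimal. For $n\geq1$, an infinite cardinal $\kappa$, and a cardinal $\mu$, we write $\kappa\to_n\mu$ if some extensional poset omits $G_n$ and has at most $\kappa$ minimal elements and at least $\mu$ peaks.
\end{definition}

The following lemma allows us to use the peaks of one poset as the minimal elements of another, transfinitely many times.

\begin{lemma}\label{lem: stacking}
Let $(Q_\xi)_{\xi<\theta}$ be a nonempty sequence of extensional posets. Assume that, for $\xi<\eta$, each element of $Q_\xi\cap Q_\eta$ is a peak of $Q_\xi$ and is minimal in $Q_\eta$. Assume also that, for $\eta>0$, each minimal element of $Q_\eta$ belongs to an earlier $Q_\xi$. Then $Q=\bigcup_\xi Q_\xi$ has an extensional order such that
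\begin{enumerate}
\item the minimal elements of $Q$ are those of $Q_0$,
\item each peak of $Q_\xi$ that belongs to no later $Q_\eta$ is a peak of $Q$,
\item if $T_1$ and $T_2$ are trees with at least two elements each, and every $Q_\xi$ omits $T_1+T_2$, then $Q$ omits $T_1+T_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $p\in Q$ is a nonminimal element of at most one $Q_\xi$. Let $b(p)$ be this index, or $-1$ if there is none. Likewise, $p$ is a nonmaximal element of at most one $Q_\xi$. Let $d(p)$ be this index, or $\theta$ if there is none. The hypothesis gives $b(p)\leq d(p)$. Writing $<_\xi$ for the order of $Q_\xi$, we define
\[
p<q\quad\Longleftrightarrow\quad d(p)<b(q)\ \text{ or }\ p<_\xi q\text{ for some }\xi .
\]
In the second case, $d(p)=\xi=b(q)$. The relation is irreflexive. If $p<q<r$, then $d(p)\leq b(q)\leq d(q)\leq b(r)$. Either $d(p)<b(r)$, or all four indices equal some $\xi$ and $p<_\xi q<_\xi r$. Thus, the relation is transitive. Along a descending sequence, $b$ is nonincreasing, so it is eventually equal to some $\xi$, and from then on the sequence descends in $Q_\xi$. Thus, $Q$ is well-founded. An element $p$ is minimal iff $b(p)=-1$, and it is maximal iff $d(p)=\theta$. This gives (1) and (2).

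If $b(q)=\xi\geq0$, then
\[
\sdn q=\{p: d(p)<\xi\}\cup\{p:p<_\xi q\}.
\]
The second set is nonempty, and $d$ has the value $\xi$ on it. Hence, $\sdn q$ determines $\xi$ and the second set, and so it determines $q$. Since $d$ is order-preserving, a greatest element of $\sdn q$ would lie in the second set. This is impossible, because $<$ and $<_\xi$ agree on that set. Therefore, $Q$ is extensional.

For (3), consider a copy of $T_1+T_2$ in $Q$ with roots $r_1$ and $r_2$. If $p\in T_1\setminus\{r_1\}$, then $p<r_1$ and $p\not<r_2$, so $b(r_2)\leq d(p)\leq b(r_1)$. The symmetric statement holds for $T_2$. Hence, $b(r_1)=b(r_2)=\xi$ for some $\xi$, and $d(p)=\xi$ for every other element $p$ of the copy. The copy therefore lies in $Q_\xi$. On it, we have $b\leq\xi\leq d$, so $<$ agrees with $<_\xi$.
\end{proof}

\begin{lemma}\label{lem: rules}
Let $n\geq 1$, and let $\kappa$, $\theta$, and $\sigma$ be infinite cardinals.
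\begin{enumerate}
\item We have $2^{<\sigma}\to_n 2^\sigma$.
\item If $\kappa\to_n\theta$ and $\theta\to_n\nu_i$ for all $i<\theta$, then $\kappa\to_n\sum_{i<\theta}\nu_i$. In particular, $\to_n$ is transitive.
\item If $\lambda$ is a limit cardinal and $\kappa\to_n\nu$ for all $\nu<\lambda$, then $\kappa\to_{n+1}\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the classical lexicographic order on the binary sequences of length $\sigma$. Let $A$ be the set of sequences that are eventually zero, so that $|A|\leq 2^{<\sigma}$. The $2^\sigma$ sets $A_x=\{a\in A:a\leq x\}$ are distinct and are linearly ordered by inclusion. Form a poset whose minimal elements are the elements of $A$ and whose peaks are the sets $A_x$ with at least two elements, the order being membership. It is extensional. It omits $\two+\two$, and hence $G_n$, because the sets $A_x$ are nested.

(2) Let $Q_0$ witness $\kappa\to_n\theta$, and choose disjoint sets $B_i$, for $i<\theta$, each consisting of $\theta$ peaks of $Q_0$. Let $Q_{1+i}$ witness $\theta\to_n\nu_i$. We may assume that its minimal elements lie in $B_i$ and that its other elements are new. Now apply Lemma~\ref{lem: stacking}.

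(3) For each $\nu<\lambda$, let $Q_\nu$ witness $\kappa\to_n\nu$, with its minimal elements taken from one fixed set of cardinality $\kappa$. We merge these posets by a Mostowski collapse. On $Q_\nu$, put $e(a)=(0,a)$ for minimal $a$, and $e(x)=(1,\{e(y):y<x\})$ otherwise. By extensionality and induction, $e$ is injective on $Q_\nu$. Let $R=\bigcup_\nu e[Q_\nu]$, where the pairs $(0,a)$ are minimal and $u<(1,s)$ iff $u\in s$. Each $e[Q_\nu]$ is a downset of $R$ that is isomorphic to $Q_\nu$. Hence, $R$ is an extensional poset with at most $\kappa$ minimal elements, $|R|\geq\lambda$, and $\dn x$ omits $G_n$ for each $x\in R$.

We produce peaks by the device of \cite[Lem.~2.4]{BK24}. Add a new minimal element $m$ and, for each $x\in R$, a new maximal element $x'$ with $\sdn x'=\dn x\cup\{m\}$. The result is extensional and has at least $\lambda$ peaks. The element $m$ is incomparable with the rest of $\sdn x'$, and $G_n$ has no such element, so $\sdn x'$ omits $G_n$. Thus, the whole poset omits $G_n^\top$, and hence $G_{n+1}$.
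\end{proof}

\begin{theorem}\label{thm: lower}
Let $n\geq1$, and let $\kappa$ be infinite. If $\kappa\to_n\mu$ fails, then there is an $n$-inaccessible cardinal $\lambda$ with $\kappa<\lambda\leq\mu$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $\lambda\leq\mu$ be least such that $\kappa\to_n\lambda$ fails. Applying Lemma~\ref{lem: rules}(1) to the least $\sigma$ with $2^\sigma>\kappa$, we see that $\lambda>\kappa$. If $\lambda$ is singular, then $\lambda=\sum_{i<\theta}\nu_i$ with $\kappa\leq\theta<\lambda$ and all $\nu_i<\lambda$, which contradicts Lemma~\ref{lem: rules}(2). So, $\lambda$ is regular. If $\lambda$ is not a strong limit, let $\sigma<\lambda$ be least with $2^\sigma\geq\lambda$. Then $2^{<\sigma}<\lambda$ by regularity, and so $\kappa\to_n2^{<\sigma}\to_n\lambda$, a contradiction. Therefore, $\lambda$ is inaccessible, which settles the case $n=1$.

Let $n>1$, and suppose that $\lambda$ is not $n$-inaccessible. Choose a cardinal $\theta$ with $\kappa\leq\theta<\lambda$ such that no $(n-1)$-inaccessible cardinal lies strictly between $\theta$ and $\lambda$. By the induction hypothesis, $\theta\to_{n-1}\nu$ for all $\nu<\lambda$. Lemma~\ref{lem: rules}(3) now gives $\kappa\to_n\theta\to_n\lambda$, a contradiction.
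\end{proof}

To treat the Sierpi\'nski space, we need to start from three minimal elements. Let $H_1=\three+\two$, and let $H_n=G_n$ for $n\geq2$. Each $H_n$ contains both $G_n$ and $\three$.

\begin{lemma}\label{lem: three}
If $\aleph_0\to_n\mu$, then some extensional poset of cardinality at least $\mu$ has exactly three minimal elements and omits $H_n$.
\end{lemma}

\begin{proof}
Let $E$ consist of three points and the four sets of at least two of these points, ordered by membership. It is extensional, has four peaks, and omits $\three$. For $i<\omega$, let $Q_i$ be a copy of $E$, where the minimal elements of $Q_{i+1}$ are three of the peaks of $Q_i$ and its other elements are new. One peak of each $Q_i$ is left over. Let $Q_\omega$ witness $\aleph_0\to_n\mu$, with its minimal elements among the leftover peaks and its other elements new. Now apply Lemma~\ref{lem: stacking}.
\end{proof}

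\section{Reduced models}\label{sec: reduced}

As in \cite{BK24}, the open subsets of a poset are its downsets. A map $f$ between posets is then open iff $f[\dn x]=\dn f(x)$ for all $x$ \cite[Lem.~3.1]{BK24}. The first three lemmas of this section are forms of standard facts about bisimulation (see, e.g., \cite{CZ97,GS01}).

\begin{definition}
Let $\Lambda$ be a poset. A \emph{$\Lambda$-model} is a poset $P$ with an order-preserving map $c\colon P\to\Lambda$, whose values are the \emph{colors} of $P$. A \emph{morphism} of $\Lambda$-models is an open map that preserves colors. A \emph{bisimulation} on $P$ is a symmetric relation $E$ such that, whenever $x\mathrel Ey$, we have $c(x)=c(y)$ and each $x'\leq x$ is $E$-related to some $y'\leq y$. The largest bisimulation is an equivalence relation, which we denote by $\sim$. The model $P$ is \emph{reduced} if $\sim$ is equality.
\end{definition}

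\begin{lemma}\label{lem: basic}
\leavevmode
\begin{enumerate}
\item Every model has a surjective morphism onto a reduced model.
\item Morphisms out of a reduced model are injective, and there is at most one morphism from any model into a reduced model.
\item Each downset of a reduced model is reduced.
\item If $\kappa$ is infinite, then a reduced model with at most $\kappa$ colors has at most $2^{\kappa+\nu}$ elements $x$ with $|\sdn x|\leq\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Images and preimages of bisimulations under a morphism $f$ are bisimulations, so $x\sim y$ iff $f(x)\sim f(y)$. If $f$ and $g$ are parallel morphisms, then the pairs $(f(x),g(x))$ and their reverses form a bisimulation. These observations give (2) and (3). By (2), distinct elements $x$ of a reduced model have nonisomorphic models $\dn x$, and counting isomorphism types gives (4).

For (1), preorder $P/{\sim}$ by declaring $[x]\leq[y]$ iff $x\sim y'$ for some $y'\leq y$. Since $c$ is order-preserving, the relation $[x]\leq[y]\leq[x]$ is a bisimulation on $P$. Hence, $P/{\sim}$ is a poset. The quotient map is a morphism, and $P/{\sim}$ is reduced by the first observation.
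\end{proof}

\begin{lemma}\label{lem: terminal}
Let $\mathcal C$ be a class of $\Lambda$-models that is closed under disjoint unions and under images of surjective morphisms. Then $\mathcal C$ has a terminal object iff the cardinalities of its reduced members are bounded. In this case, the terminal object is reduced, and every reduced member embeds into it.
\end{lemma}

\begin{proof}
Every reduced member embeds into a terminal object by Lemma~\ref{lem: basic}(2). Conversely, given a bound, take the disjoint union of a set of representatives of the reduced members, and map it onto a reduced model $Z$. Every member of $\mathcal C$ has a morphism to $Z$ by Lemma~\ref{lem: basic}(1), and this morphism is unique by Lemma~\ref{lem: basic}(2).
\end{proof}

The two conditions in the next lemma correspond to the reductions of De Jongh and Troelstra \cite{DT66}; compare also \cite[Lem.~3.2]{BK24}.

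\begin{lemma}\label{lem: criterion}
A well-founded model is reduced iff all distinct elements $x$ and $y$ of the same color satisfy $\sdn x\neq\sdn y$ and $\sdn x\neq\dn y$.
\end{lemma}

\begin{proof}
If either equality holds, then adding $(x,y)$ and $(y,x)$ to the diagonal yields a bisimulation. Conversely, assume the two conditions, and let $f$ be a morphism onto a reduced model. The codomain is well-founded because descending sequences lift along $f$. Suppose that $f$ is not injective. Choose a minimal $z$ whose fiber $S$ has at least two elements, and let $D=f^{-1}[\sdn z]$. Since $f$ is open and is injective on $D$, each $x\in S$ satisfies $D\subseteq\sdn x\subseteq D\cup S$. Every minimal element $s$ of $S$ thus has $\sdn s=D$, so there is only one. A minimal element $x$ of $S\setminus\{s\}$ then has $\sdn x=\dn s$, a contradiction.
\end{proof}

For the rest of this section, all models are well-founded. The \emph{height} of $x$ is the least ordinal that exceeds the heights of all $y<x$, and $P_\alpha$ is the set of elements of $P$ of height less than $\alpha$. Heights do not change on passing to a downset. For a forest $F$ and an infinite cardinal $\kappa$, let $s_F(\kappa)$ be the supremum of the cardinalities of the reduced models that have at most $\kappa$ colors and omit $F$. We write $s_F(\kappa)=\infty$ if these cardinalities are unbounded.

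\begin{lemma}\label{lem: tools}
Let $P$ be a reduced model with at most $\kappa$ colors, where $\kappa$ is infinite.
\begin{enumerate}
\item If $\kappa<\delta=\beth_\delta$, then $|P_\alpha|<\delta$ for all $\alpha<\delta$.
\item If $D$ is a downset and $P\setminus D$ omits $F$, then $|P|\leq|D|+s_F(\kappa\cdot2^{|D|})$.
\item Let $\delta$ be an ordinal. Assume that $P$ has an element of height $\delta+1$ and that every color occurring at height $\delta$ or $\delta+1$ occurs in $P_\delta$. Then there are $t\in P_\delta$ and $x$ of height $\delta$ such that $t\not\leq x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem: criterion} throughout.

(1) We have $|P_{\alpha+1}|\leq\kappa\cdot2^{|P_\alpha|}$, so $|P_\alpha|\leq\beth_{\kappa+\alpha}$ by induction.

(2) Color $P\setminus D$ by $x\mapsto(c(x),D\cap\dn x)$. If $x$ and $y$ have the same new color, then an equality $\sdn x=\sdn y$ or $\sdn x=\dn y$ in $P\setminus D$ implies the same equality in $P$. Thus, $P\setminus D$ is reduced.

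(3) Otherwise, every element of height $\delta$ or $\delta+1$ is above all of $P_\delta$. Its color is then the greatest element of $c[P_\delta]$, so all these elements have the same color. It follows that there is just one element $x$ of height $\delta$. An element $y$ of height $\delta+1$ now satisfies $\sdn y=\dn x$, a contradiction.
\end{proof}

Let $\lambda$ be an inaccessible cardinal or $\infty$. We say that $\lambda$ \emph{bounds} $F$ if $s_F(\kappa)<\lambda$ for all infinite $\kappa<\lambda$.

\begin{lemma}\label{lem: easy steps}
If $\lambda$ bounds $F$, then $\lambda$ bounds $F^\top$ and $F+\one$.
\end{lemma}

\begin{proof}
Let $\kappa<\lambda$ be infinite, and let $P$ be reduced with at most $\kappa$ colors. If $P$ omits $F^\top$, then each $\sdn x$ omits $F$, so $|P|\leq2^{\kappa+s_F(\kappa)}$ by Lemma~\ref{lem: basic}.

For $F+\one$, consider the cardinals $\delta>\kappa$ such that $\delta=\beth_\delta$ and $s_F(\nu)<\delta$ for all infinite $\nu<\delta$. Closing off in $\omega$ steps shows that they are unbounded in $\lambda$. Let $(\delta_i)_{i<\kappa^+}$ list the first $\kappa^+$ of them, and let $\theta<\lambda$ be their supremum. We show that $P$ contains $F+\one$ if $|P|>\theta$.

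By Lemma~\ref{lem: tools}(1), $P$ has an element of height $\theta$. At most $\kappa$ ordinals are the least height of some color, so we may choose $\delta=\delta_i$ such that neither $\delta$ nor $\delta+1$ is among them. Take $t$ and $x$ as in Lemma~\ref{lem: tools}(3), let $\beta$ be the height of $t$, and let $D=\dn x\cap P_{\beta+1}$. Then $|D|<\delta\leq|\dn x|$. By Lemma~\ref{lem: tools}(2), $\dn x\setminus D$ contains $F$. No element of $\dn x\setminus D$ is above $t$, because $t\not\leq x$, and none is below $t$, because its height exceeds $\beta$. Hence, $P$ contains $F+\one$.
\end{proof}

The next lemma is the step that consumes an inaccessible cardinal.

\begin{lemma}\label{lem: key}
Let $\lambda$ be an inaccessible cardinal that bounds the forests $F_1,\dots,F_k$. If $P$ is a reduced model with fewer than $\lambda$ colors and $|P|\geq\lambda$, then $P$ contains $F_1+\dots+F_k$.
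\end{lemma}

\begin{proof}
Call a set \emph{small} if its cardinality is less than $\lambda$, and \emph{large} otherwise. Each $P_\alpha$ with $\alpha<\lambda$ is small by Lemma~\ref{lem: tools}(1). Hence, $P_\lambda$ is large, and we may assume that $P=P_\lambda$. A subset is then small iff the heights of its elements are bounded below $\lambda$. Fix $F\in\{F_1,\dots,F_k\}$. Lemma~\ref{lem: tools}(2) gives the following for all downsets $D\subseteq U$:
\begin{equation}\label{eq: large}\tag{$\ast$}
\text{if $U$ is large and $U\setminus D$ omits $F$, then $D$ is large.}
\end{equation}

Let $U$ be a large downset. We first show that the downset
\[
C=\{t\in U: U\setminus\up t\text{ is small}\}
\]
is small. Suppose not. Since $\lambda$ is regular and uncountable and each $C_\alpha$ is small, there is $\delta<\lambda$ such that every color of $C$ occurs in $C_\delta$ and $U\setminus\up t\subseteq P_\delta$ for all $t\in C_\delta$. Every element of $C$ of height $\delta$ is then above all of $C_\delta$. This contradicts Lemma~\ref{lem: tools}(3), applied to $C$.

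Next, let $S$ be a small downset. We show that there are a large downset $U'\subseteq U$ and a copy of $F$ in $U\setminus(U'\cup S)$. By \eqref{eq: large}, the set $U\setminus(C\cup S)$ contains a copy $\{t_1,\dots,t_m\}$ of $F$. If some $U\cap\up t_j$ contains $F$, then we use that copy and take $U'=U\setminus\up t_j$. This downset is large because $t_j\notin C$, and $\up t_j$ misses $S$ because $t_j\notin S$. Otherwise, every $U\cap\up t_j$ omits $F$. Removing these sets one at a time and applying \eqref{eq: large} each time, we find that
\[
U'=U\setminus(\up t_1\cup\dots\cup\up t_m)
\]
is large. In this case, we use the copy $\{t_1,\dots,t_m\}$.

Finally, put $U_1=P$ and $S_1=\varnothing$. Given $U_i$ and $S_i$, choose a large downset $U_{i+1}\subseteq U_i$ and a copy $A_i$ of $F_i$ in $U_i\setminus(U_{i+1}\cup S_i)$. Let $S_{i+1}$ be the downset generated by $S_i\cup A_i$, which is small. Let $i<j$. The downset $S_j$ includes $A_i$ and misses $A_j$, while the downset $U_{i+1}$ includes $A_j$ and misses $A_i$. Hence, no element of $A_i$ is comparable with an element of $A_j$, and $A_1\cup\dots\cup A_k$ is the required copy.
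\end{proof}

\begin{theorem}\label{thm: upper}
Let $\lambda$ be an inaccessible cardinal or $\infty$. If the $n$-inaccessible cardinals are unbounded in $\lambda$, then $\lambda$ bounds every forest of rank at most $n$.
\end{theorem}

\begin{proof}
We use induction on the cardinality of the forest $F$, for all $n$ and $\lambda$ at once. The case $F=\one$ is trivial. If $F=G^\top$ or $F=G+\one$ for a forest $G$, then $G$ has the same rank as $F$, and Lemma~\ref{lem: easy steps} applies. Otherwise, $F=T_1+\dots+T_k$, where $k\geq2$ and each $T_i$ is a tree with at least two elements. The root of $F^\top$ is then a fork, so $n\geq1$ and each $T_i$ has rank at most $n-1$. Given an infinite $\kappa<\lambda$, choose an $n$-inaccessible $\theta$ with $\kappa<\theta<\lambda$. By the induction hypothesis, $\theta$ bounds each $T_i$. Therefore, $s_F(\kappa)\leq\theta$ by Lemma~\ref{lem: key}.
\end{proof}

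\section{When products exist in $\cat{WellOpen}_T$}

\begin{lemma}\label{lem: lifting}
Let $T$ be a tree. The class of posets that omit $T$ is closed under disjoint unions and open images, and so is the class of well-founded posets that omit $T$.
\end{lemma}

\begin{proof}
A copy of $T$ in a disjoint union lies in one summand. Let $f\colon P\to Q$ be an open surjection, and let $T\subseteq Q$. Starting at the root and moving down, we use openness to choose an order-preserving section of $f$ over $T$. It reflects the order because $f$ preserves it, so $P$ contains $T$. Descending sequences lift in the same way.
\end{proof}

Let $\mathcal K$ be a class of posets that is closed under disjoint unions and open images, viewed as a category with open maps. A cone over a small diagram $(X_i)$ in $\mathcal K$ may be regarded as a $\Lambda$-model, where $\Lambda$ is the Cartesian product of the posets $X_i$ and the components of the coloring are the maps of the cone. The cones are closed under disjoint unions and under images of surjective morphisms. By Lemma~\ref{lem: terminal}, the diagram has a limit iff its reduced cones have bounded cardinality.

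\begin{proposition}\label{prop: complete}
Let $T$ be a tree of rank $n$, and assume $\mathrm I_n$. Every full subcategory of $\cat{WellOpen}_T$ that is closed under disjoint unions and open images has all small limits.
\end{proposition}

\begin{proof}
Theorem~\ref{thm: upper} with $\lambda=\infty$ bounds the cardinalities of the reduced cones.
\end{proof}

\begin{lemma}\label{lem: cones}
Let $T$ be a tree of rank at least $n\geq1$.
\begin{enumerate}
\item If $\kappa\to_n\mu$, then there is a reduced cone of cardinality at least $\mu$ in $\cat{WellOpen}_T$ over two copies of the ordinal $\kappa+1$.
\item If $T$ contains $\three+\two$ and $\aleph_0\to_n\mu$, then there is such a cone over two copies of $\SS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every chain omits $T$, so $\kappa+1$ and $\SS$ belong to $\cat{WellOpen}_T$.

(1) Let $Q$ witness $\kappa\to_n\mu$, and index its minimal elements as $a_\xi$ by distinct ordinals $\xi<\kappa$. Let $P$ be the disjoint union of the chain $\kappa$ and $Q$, with the additional relations $\eta<a_\xi$ for $\eta\leq\xi$, and $\eta<q$ for all $\eta\in\kappa$ and all nonminimal $q\in Q$. This is a well-founded poset. For such $\eta$, $a_\xi$, and $q$, put
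\[
c(\eta)=(\eta,\eta),\qquad c(a_\xi)=(\xi+1,\xi),\qquad c(q)=(\kappa,\kappa).
\]
Both components of $c$ are open maps to $\kappa+1$. Distinct elements of the same color are nonminimal elements of $Q$, so $P$ is reduced by extensionality and Lemma~\ref{lem: criterion}.

Suppose that $P$ contains $G_n$, and let $r_1$ and $r_2$ be the two maximal elements of a copy. The sets $\sdn r_1$ and $\sdn r_2$ are incomparable under inclusion. Each set $\sdn x$ either is an initial segment of $\kappa$ or includes $\kappa$, and the former holds unless $x$ is a nonminimal element of $Q$. Hence, $r_1$ and $r_2$ are nonminimal elements of $Q$. Both are above all of $\kappa$, so the copy lies in $Q$, a contradiction. Thus, $P$ omits $T$ by Lemma~\ref{lem: Gn}.

(2) Take $Q$ as in Lemma~\ref{lem: three}, and let $P$ be $Q$ with a new least element. Then $P$ omits $H_n$, and $T$ contains $H_n$. We use the coloring from \cite[Thm.~3.3]{BK24}. The least element has color $(0,0)$, two of the minimal elements of $Q$ have colors $(0,1)$ and $(1,0)$, and every other element has color $(1,1)$. Both components are open maps to $\SS$, and $P$ is reduced by extensionality and Lemma~\ref{lem: criterion}.
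\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: main}
Let $T$ be a tree of rank $n$. The following are equivalent:
\begin{enumerate}
\item $\cat{WellOpen}_T$ has binary products,
\item $\cat{WellOpen}_T$ has all small limits,
\item there is a proper class of $n$-inaccessible cardinals.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem: lifting} and Proposition~\ref{prop: complete}, (3) implies (2), which implies (1). Assume (1). We may assume that $n\geq1$. For each infinite $\kappa$, the reduced cones over two copies of $\kappa+1$ have bounded cardinality. By Lemma~\ref{lem: cones}(1), $\kappa\to_n\mu$ fails for some $\mu$. By Theorem~\ref{thm: lower}, there is an $n$-inaccessible cardinal above $\kappa$.
\end{proof}

The posets that omit $\two+\two$ are the \emph{interval orders} \cite{Fis70}. Taking $T=(\two+\two)^\top$, we find that the well-founded posets whose principal downsets are interval orders have binary products iff the axiom of universes holds. The next theorem computes individual products. Its second part applies, for example, to the six-element tree $(\three+\two)^\top$, which has rank $1$.

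\begin{theorem}\label{thm: size}
Let $T$ be a tree of rank $n$ whose root is a fork.
\begin{enumerate}
\item For each infinite cardinal $\kappa$, the square of $\kappa+1$ exists in $\cat{WellOpen}_T$ iff there is an $n$-inaccessible cardinal above $\kappa$. Its cardinality is then the least such cardinal.
\item If $T$ contains $\three+\two$, then $\SS\times\SS$ exists in $\cat{WellOpen}_T$ iff there is an $n$-inaccessible cardinal. Its cardinality is then the least such cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
In (2), put $\kappa=\aleph_0$. If there is no $n$-inaccessible cardinal above $\kappa$, then there are arbitrarily large reduced cones by Theorem~\ref{thm: lower} and Lemma~\ref{lem: cones}, so the product does not exist. Otherwise, let $\lambda$ be the least one. The same results give reduced cones of cardinality at least $\mu$ for each $\mu<\lambda$.

It remains to show that $s_T(\kappa)\leq\lambda$. Write $T=(T_1+\dots+T_k)^\top$. The trees $T_i$ have rank at most $n-1$, so $\lambda$ bounds them by Theorem~\ref{thm: upper}. Let $P$ be a reduced well-founded model that has at most $\kappa$ colors and omits $T$. Each $\sdn x$ omits $T_1+\dots+T_k$, so $|\sdn x|<\lambda$ by Lemma~\ref{lem: key}. By Lemma~\ref{lem: basic}(4), $|P|\leq\sum_{\nu<\lambda}2^{\kappa+\nu}=\lambda$.
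\end{proof}

\begin{remark}
Theorem~\ref{thm: main} holds, with the same proof, for the well-founded posets that omit every member of a nonempty set of trees. In this case, $n$ is the least rank of a member.
\end{remark}

\begin{remark}
If ZFC is consistent, then it does not prove $\mathrm I_1$. If $\lambda$ is the least $(n+1)$-inaccessible cardinal, then $V_\lambda$ satisfies $\mathrm I_n$ but not $\mathrm I_{n+1}$. In this model, $\cat{WellOpen}_T$ has products exactly when $T$ has rank at most $n$. If $\lambda$ is Mahlo, then $V_\lambda$ satisfies every $\mathrm I_n$ (see, e.g., \cite{Jec03} for these cardinals).
\end{remark}

\section{Products rarely exist without well-foundedness}

Let $\cat{PosOpen}_T$ be the category of all posets that omit the tree $T$, with open maps.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item $\cat{PosOpen}_T$ has binary products,
\item $\cat{PosOpen}_T$ has all small limits,
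\item $T$ omits $\one+\one+\one$, $\two+\two$, and $\three+\one$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (2) implies (1). Assume that (3) fails. For an ordinal $\alpha$, define two orders on $\omega\times\alpha$ by
\begin{align*}
(i,\beta)<_1(j,\gamma)&\iff i\geq j+2,\text{ or }i\in\{j,j+1\}\text{ and }\beta<\gamma,\\
(i,\beta)<_2(j,\gamma)&\iff i\geq j+2,\text{ or }i=j+1\text{ and }\beta<\gamma.
\end{align*}
The first omits $\one+\one+\one$. The second omits $\two+\two$ because its sets $\sdn x$ are nested. It also omits $\three+\one$. Indeed, if $x<_2y<_2z$ and $w$ is incomparable with $x$ and $z$, then the first coordinates of $x,y,z,w$ are $j+2,j+1,j,j+1$ for some $j$. The second coordinates then satisfy $x_2<y_2<z_2\leq w_2$, which gives $x<_2w$. Thus, one of the two orders omits $T$.

For either order, the maps $(i,\beta)\mapsto\lfloor i/2\rfloor$ and $(i,\beta)\mapsto\lceil i/2\rceil$ to the chain $\omega^{\mathrm{op}}$ are open, and together they determine $i$. Suppose that $(i,\beta)\sim(i,\gamma)$ in this cone, where $\beta<\gamma$ and $\beta$ is least possible over all $i$. Since $(i+1,\beta)$ is below $(i,\gamma)$, it is bisimilar to some $(i+1,\beta')$ below $(i,\beta)$. Then $\beta'<\beta$, a contradiction. So, the cone is reduced. As $\alpha$ is arbitrary, $\omega^{\mathrm{op}}$ has no square, and (1) fails.

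Assume (3). Then $T$ has at most two minimal elements, and it embeds into a poset obtained from $\two+\one$ by adding a new greatest element finitely many times. By Lemma~\ref{lem: terminal} and repeated use of Lemma~\ref{lem: basic}(3) and (4), it suffices to bound the reduced $\Lambda$-models $P$ that omit $\two+\one$. Such a poset is a linearly ordered sum of antichains. Incomparable elements have the same set $\sdn x$, so they have different colors. Suppose that $x_1<x_2<x_3<x_4$ have the same color. Then $S=\{y:x_1<y<x_4\}$ is a union of consecutive summands and has a single color. The union of $S\times S$ with the diagonal is a bisimulation that relates $x_2$ to $x_3$, a contradiction. Hence, $|P|\leq3|\Lambda|$, and (2) follows.
\end{proof}

A space $X$ \emph{validates} an intermediate logic if its Heyting algebra $\O(X)$ of open sets does. In the next proof, we combine the Gaifman--Hales theorem with the familiar device of coding an arbitrary real by two Cohen reals (cf.\ \cite{Ham15}).

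\begin{theorem}
Let $L$ be a consistent intermediate logic. The category of $T_0$-spaces that validate $L$, with open maps, has binary products iff $L$ is classical logic.
\end{theorem}

\begin{proof}
The $T_0$-spaces that validate classical logic are discrete, and they have products. Every other consistent intermediate logic is contained in the logic of the three-element chain, which is axiomatized by $\neg p\vee\neg\neg p$ and $q\vee(q\to(p\vee\neg p))$ (see, e.g., \cite{CZ97}).

For a complete Boolean algebra $C$, let $X_C$ be its Stone space with the finer topology consisting of the sets $U\setminus N$, where $U$ is open and $N$ is nowhere dense. This refinement changes neither the regular open sets nor the nowhere dense sets \cite{Nja65}. Thus, the regular open algebra $\RO(X_C)$ is $C$, and regular open sets and nowhere dense sets are closed in $X_C$. The former gives the first axiom. The latter gives the second, because it makes the complement of $p\vee\neg p$ closed and discrete. Hence, $X_C$ validates $L$.

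A complete embedding $C\to C'$ is dual to an open map $f$ of Stone spaces. This map is also continuous and open as a map $X_{C'}\to X_C$. Indeed, preimages of nowhere dense sets are nowhere dense, and $f[U\setminus N]$ includes the dense open subset $f[U\setminus\overline N]$ of $f[U]$.

Let $A=\RO(2^\omega)$, and suppose that $X_A$ has a square $P$. By \cite{Gai64,Hal64}, there is a complete Boolean algebra $B$ with $|B|>|\RO(P)|$ that is completely generated by a sequence $b_0,b_1,\dots$. Let $K$ be its Stone space, and define $r\colon K\to2^\omega$ by $r(k)_i=1$ iff $b_i\in k$. The maps $K\times2^\omega\to2^\omega$ given by
\[
(k,x)\mapsto x\qquad\text{and}\qquad(k,x)\mapsto x+r(k)\pmod 2
\]
are open surjections, since they differ by a homeomorphism of the domain. They induce two complete embeddings of $A$ into $C=\RO(K\times2^\omega)$. A complete subalgebra of $C$ that includes both ranges contains each clopen set $b_i\times2^\omega$, as a symmetric difference, and so it includes a copy of $B$. The two corresponding open maps $X_C\to X_A$ factor through an open map $h\colon X_C\to P$. The range of the complete homomorphism $h^{-1}\colon\RO(P)\to C$ therefore has cardinality at least $|B|$, a contradiction.
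\end{proof}

\section{Coproducts of complete Heyting algebras}

Let $\cat{CHA}_T$ be the category of complete Heyting algebras that are isomorphic to $\O(P)$ for some $P$ in $\cat{WellOpen}_T$, with complete Heyting homomorphisms. By De Jongh--Troelstra duality \cite{DT66} (see also \cite[Prop.~4.1]{BK24}), it is dually equivalent to $\cat{WellOpen}_T$. In this category, the analogue of De Jongh's theorem depends on large cardinals.

\begin{theorem}
Let $T$ be a tree of rank $n$.
\begin{enumerate}
\item The category $\cat{CHA}_T$ has binary coproducts iff it has all small colimits iff it has a free algebra on every set iff $\mathrm I_n$ holds.
\item If the root of $T$ is a fork and $T$ contains $\three+\two$, then $\cat{CHA}_T$ has a free algebra on two generators iff there is an $n$-inaccessible cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements about colimits are dual to Theorem~\ref{thm: main}. A family $(U_j)_{j\in J}$ in $\O(P)$ amounts to a coloring $P\to\wp(J)$, namely $x\mapsto\{j:x\notin U_j\}$. Under the duality, a free algebra on $J$ is a terminal $\wp(J)$-model in $\cat{WellOpen}_T$. Every poset of cardinality at most $\kappa$ embeds into $\wp(\kappa)$. So, by Lemma~\ref{lem: terminal}, all free algebras exist iff $\infty$ bounds $T$. This follows from $\mathrm I_n$ by Theorem~\ref{thm: upper}. It also implies $\mathrm I_n$, because it implies that $\cat{WellOpen}_T$ has products. This proves (1).

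For (2), cones over two copies of $\SS$ are $\wp(2)$-models. The proof of Theorem~\ref{thm: size} gives arbitrarily large reduced cones if there is no $n$-inaccessible cardinal, and it gives $s_T(\aleph_0)<\infty$ if there is one.
\end{proof}

\section{Kripke frames and subframe logics}

The Kripke frames of $\Grz$ are the well-founded posets, with $x$ accessing $y$ iff $y\leq x$, and their p-morphisms are the open maps. For a normal modal logic $L\supseteq\Grz$, let $\cat{KrF}_L$ be the full subcategory of $\cat{WellOpen}$ consisting of the frames of $L$, including the empty frame. It is closed under disjoint unions and open images.

We use the following facts about the subframe logics of Fine \cite{Fin85} and the cofinal subframe logics of Zakharyaschev \cite{Zak96} (see also \cite[Chs.~9 and 11]{CZ97}). Every subframe logic is a cofinal subframe logic and has the finite model property. If $L\supseteq\Grz$ is a subframe logic, then $\cat{KrF}_L$ is closed under subposets. If it is a cofinal subframe logic, then $\cat{KrF}_L$ is closed under subposets that retain all minimal elements. For each tree $T$, there is a formula $\alpha(T)$ that fails in a poset iff some subposet has an open map onto $T$, and $\Grz_T=\Grz\oplus\alpha(T)$ is a subframe logic. Finally, $\Grz$ is the logic of finite posets. The logic $\mathsf{Grz.2}$ is the logic of finite posets with a least and a greatest element, and it is valid in every well-founded poset with a least element.

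\begin{theorem}\label{thm: GrzT}
Let $T$ be a tree of rank $n$. The logic $\Grz_T$ is finitely axiomatizable and decidable, and its Kripke frames have binary products iff $\mathrm I_n$ holds.
\end{theorem}

\begin{proof}
A finitely axiomatizable logic with the finite model property is decidable. By Lemma~\ref{lem: lifting}, a poset validates $\alpha(T)$ iff it omits $T$. Hence, $\cat{KrF}_{\Grz_T}=\cat{WellOpen}_T$, and Theorem~\ref{thm: main} applies.
\end{proof}

If $\Grz\subseteq L\subseteq\mathsf{Grz.2}$, then $\cat{KrF}_L$ lacks binary products by the proof of \cite[Thm.~3.3]{BK24}, since the posets used there have a least element. Our last theorem determines what it takes for these to be the only failures among cofinal subframe logics.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item $\mathrm I_n$ holds for every $n$,
\item $\cat{KrF}_L$ has all small limits for each cofinal subframe logic $L\supseteq\Grz$ with $L\not\subseteq\mathsf{Grz.2}$,
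\item $\cat{KrF}_L$ has binary products for each subframe logic $L\supsetneq\Grz$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $L$ be as in (2). Some finite poset $G$ with a least and a greatest element is not a frame of $L$. Unraveling $G$ gives a tree $T$ and an open surjection $g\colon T\to G$. Suppose that a frame $P$ of $L$ contains $T$. The union $P'$ of this copy and the set of minimal elements of $P$ is a frame of $L$. Sending each element of $P'\setminus T$ to the least element of $G$ extends $g$ to an open surjection $P'\to G$, a contradiction. Thus, all frames of $L$ omit $T$, and (2) follows from Proposition~\ref{prop: complete}.

Assume (2), and let $L\supseteq\Grz$ be a subframe logic. If $L\subseteq\mathsf{Grz.2}$, then every finite poset is a subposet of a frame of $L$, so $L=\Grz$. Hence, (3) follows.

Finally, applying (3) and Theorem~\ref{thm: GrzT} to the trees $G_n^\top$ gives (1).
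\end{proof}

\end{document}
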